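\documentclass{amsart}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Torsion and Betti numbers of real semistable degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to C$ be a totally real semistable degeneration whose special fiber has cohomologically simple strata. Ambrosi and Manzaroli bounded each Betti number of a nearby real fiber in terms of the complex degeneration. We lower their bound by an explicit term, which again depends only on the complex geometry. In every dimension $n\geq3$ there are degenerations for which the new bound is attained in all degrees, while the old one is arbitrarily far off. We also weaken the purity hypothesis in their bound by Hodge numbers. Finally we show that their torsion hypothesis can be replaced by torsion freeness of the cohomology of the fiber exactly when $n\leq2$, or $n=4$ and the degree is odd. The new ingredient is an identity between the second differential of the complex spectral sequence, the Bockstein, and the first differential of a real spectral sequence.
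\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Homology and cohomology have coefficients in $\F_2$ unless others are indicated. For a space $Z$ we put $b_i(Z):=\dim H^i(Z)$ and $b_*(Z):=\sum_ib_i(Z)$.

\subsection{Individual Betti numbers}
A real variety $X$ satisfies the Smith--Thom inequality $b_*(X(\R))\leq b_*(X(\C))$, and is called \emph{maximal} in case of equality. If $X$ is smooth and projective with torsion free integral cohomology, the right hand side is the sum of the Hodge numbers. One can then ask for the finer inequalities
\begin{equation}\label{hodge}
b_p(X(\R))\leq h_p(X):=\sum_qh^{p,q}(X).
\end{equation}
They are false in general \cite{It}. Renaudineau and Shaw \cite{RS} proved them for primitively patchworked hypersurfaces in smooth toric varieties, using \cite{IKMZ,ARS}. Their method was extended in \cite{BLR,RRS}, and to non-toric degenerations by Ambrosi and Manzaroli \cite{AM}.

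\subsection{The Ambrosi--Manzaroli theorem}\label{setting}
Let $C$ be a smooth real curve and $0\in C(\R)$. By a \emph{degeneration} of dimension $n$ we mean a real projective morphism $f:X\to C$ of relative dimension $n$, smooth outside $0$ and strictly semistable at $0$, such that all irreducible components of $X_0(\C)$ are real. It comes with a stratification $\mathfrak Z$ of $X_0$ by smooth real varieties, refining the one defined by the components. The closure of a stratum is required to be a union of strata. The following conditions on the strata $S$ are introduced in \cite{AM}.
\begin{enumerate}
\item[(a)] $H^i(S(\R))=0$ for $i\geq1$.
\item[(b)] $S$ is maximal.
\item[(c)] Each $H^i(S(\C),\Z)$ is torsion free, and pure of Hodge type $(i,i)$.
\end{enumerate}
For a ring $A$, the complexes $C^\bullet_{q,\mathfrak Z,A}$ of \cite{AM} are the rows of a spectral sequence
\begin{equation}\label{ss}
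E_1^{p,q}(A)=C^p_{q,\mathfrak Z,A}\Rightarrow H^{p+q}(X_t(\C),A),
\end{equation}
recalled in Section \ref{filtered}. It depends only on the complex geometry. Put
\[
V^p:=\bigoplus_qE_2^{p,q}(\F_2),\qquad v_p:=\dim V^p.
\]
For $t\in C(\R)\setminus\{0\}$ close to $0$, abbreviate $b_p:=b_p(X_t(\R))$ and $h_p:=h_p(X_t)$.

By \cite[Theorem 1.3.1]{AM}, conditions (a) and (b) imply
\begin{equation}\label{old}
b_p\leq v_p.
\end{equation}
If (c) holds too, then $\dim E_2^{p,q}(\Q)=h^{p,q}(X_t)$ and $E_1(\F_2)=E_1(\Z)\otimes\F_2$. Hence \eqref{hodge} holds under (a), (b) and (c), provided that $E_2(\Z)$ is torsion free \cite[Corollary 1.3.2]{AM}.

This leaves two problems. First, if \eqref{ss} does not degenerate at $E_2$ modulo $2$, then \eqref{old} does not even imply the Smith--Thom inequality. Second, the torsion hypothesis concerns an auxiliary complex. Torsion does matter: Pasquereau \cite{Pa} has patchworked Enriques surfaces which violate \eqref{hodge} because of torsion in tropical homology. But Enriques surfaces have torsion in their own cohomology, and one would like to know whether it suffices to assume that $H^*(X_t(\C),\Z)$ is torsion free.

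\subsection{Main results}
Under (a) and (b), the page $E_1(\Z)$ has no $2$-torsion (Lemma \ref{basic}). So $V=\bigoplus V^p$ carries two operators of complex origin: the Bockstein $\beta:V^p\to V^{p+1}$ of the complexes $C^\bullet_{q,\mathfrak Z,\Z}$, and the second differential $\delta:V^p\to V^{p+2}$ of \eqref{ss}. Define
\[
e_p:=\rk\big(\delta:V^{p-1}\to V^{p+1}\big)+i_p+k_p,
\]
where, with all kernels and images taken inside $V^p$,
\[
i_p:=\dim\frac{(\im\delta\cap\ker\beta)+\im\beta}{\im\beta},\qquad
k_p:=\dim\frac{\ker\beta}{(\ker\delta\cap\ker\beta)+\im\beta}.
\]
Let also $\rho_r^p$ be the rank of the differential of $E_r(\F_2)$ from column $p$ to column $p+r$.

\begin{theorem}\label{main}
Assume \textup{(a)} and \textup{(b)}, and let $t\in C(\R)\setminus\{0\}$ be close to $0$.
\begin{enumerate}
\item There is a linear map $\partial:V^\bullet\to V^{\bullet+1}$ with $\partial^2=0$ and $\delta=\beta\partial+\partial\beta$, such that
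\[
b_p\leq\dim H^p(V,\partial)\leq v_p-e_p\quad\text{for all }p.
\]
\item If $k\leq l$ have the same parity, then
\[
b_k+b_{k+2}+\dots+b_l\leq v_k+v_{k+2}+\dots+v_l-\sum_{r\geq2}\ \sum_{p=k-1}^{l+1-r}\rho^p_r.
\]
\item If $2p\leq n+1$, then $\sum_q\dim E_\infty^{p,q}(\Q)\leq h_p$.
\end{enumerate}
\end{theorem}

The map $\partial$ depends on the real structure, but $v_p-e_p$ does not. Adding the inequalities (2) for all even and for all odd degrees gives exactly the Smith--Thom inequality. Part (3) yields a bound by Hodge numbers without (c).

\begin{corollary}\label{cor}
Assume \textup{(a)} and \textup{(b)}. Then for all $p$
\[
b_p\leq h_p+\tfrac12\sum_j(v_j-h_j).
\]
In particular \eqref{hodge} holds if $E_2(\Z)$ has no $2$-torsion and $E_2(\Q)=E_\infty(\Q)$. The last condition is automatic if \textup{(c)} holds or if $n\leq3$.
\end{corollary}

\begin{remark}
An example outside the range of (c) is the constant family of quadric surfaces with real locus $S^2$, stratified by a real point, the rest of a smooth real conic through it, and the complement. We do not know whether (a) and (b) imply $E_2(\Q)=E_\infty(\Q)$ when $n\geq4$.
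\end{remark}

The bound of Theorem \ref{main}(1) is sharp in cases where \eqref{old} is not.

\begin{theorem}\label{sharp}
For all $n\geq3$ and $g\geq1$ there is a degeneration of dimension $n$ satisfying \textup{(a)}, \textup{(b)} and \textup{(c)} such that, for $t$ on one side of $0$,
\[
b_p=v_p-e_p\quad\text{and}\quad e_p\geq g^3\qquad(0\leq p\leq n).
\]
\end{theorem}

In these examples the new bound proves that $X_t(\R)$ is connected, while \eqref{old} allows $1+g^3$ components. Our last result settles the second problem in every dimension and degree.

\begin{theorem}\label{class}
Fix $0\leq p\leq n$. Consider the degenerations of dimension $n$ which satisfy \textup{(a)}, \textup{(b)} and \textup{(c)} and for which $H^*(X_t(\C),\Z)$ is torsion free.
\begin{enumerate}
\item If $n\leq2$, or if $n=4$ and $p$ is odd, then $b_p\leq h_p$ for all of them.
\item For every other pair $(n,p)$, the difference $b_p-h_p$ takes arbitrarily large positive values, even with $X_t$ maximal.
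\end{enumerate}
\end{theorem}

Part (1) is an easy consequence of the Smith--Thom inequality and of the equality between Euler characteristic and signature due to Brugall\'e \cite{Br}. The content of the theorem is that nothing more is true.

\subsection{Strategy}
We work on the logarithmic model of the general fiber used in \cite{AM}, but with integral cochains. On a minimal model of the filtered cochain complex, conjugation has leading term $(-1)^q$. Its next term gives $\partial$, and the identity $\delta=\beta\partial+\partial\beta$ expresses that conjugation is a chain map. Thus $\delta$ forces $\partial$ to have large rank. For Theorem \ref{main}(3), we replace purity by hard Lefschetz for the sum of an ample class and the logarithm of the monodromy.

The idea of filtering a complex that computes the real cohomology comes from \cite{RS,AM}. The map $\partial$ plays the role of the first Renaudineau--Shaw differential, studied for hypersurfaces by Chenal \cite{Ch}, and its description by conjugation is modelled on Kalinin's spectral sequence \cite{Ka}. Formulas expressing a second differential through a Bockstein are known for lattices and semiabelian varieties \cite{CV,PSk}.

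The examples are built from double covers of $(\PP^1)^3$. One family is branched along a patchworked surface. The other is an instance of the Borcea--Voisin construction \cite{Bor,Vo}.

\subsection{Organisation of the paper}
Section \ref{notation} fixes notation. Sections \ref{proof12} and \ref{proof3} prove Theorem \ref{main} and Corollary \ref{cor}. Section \ref{examples} constructs two families of threefolds, from which Theorems \ref{sharp} and \ref{class} are deduced in Sections \ref{proofsharp} and \ref{proofclass}.

\section{Notation and conventions}\label{notation}
\subsection{The filtered space}\label{filtered}
Choose a real local parameter at $0$ for which $t>0$. Let $Y$ be the fiber over $1$ of the map of Kato--Nakayama spaces $X_0^{\log}(\C)\to S^1$. It has an involution $c$ and an equivariant map to $X_0(\C)$. Over a stratum lying on $j$ components of $X_0$, this map is a principal $(S^1)^{j-1}$-bundle. The space $Y$ is homeomorphic to $X_t(\C)$ by \cite{NO}, and its fixed locus $Y^c$ is homeomorphic to $X_t(\R)$ by \cite{Ar,Ra}; see \cite[Sections 3.2.2 and 4.1.2]{AM}.

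Let $Y_p\subseteq Y$ be the preimage of the union of the strata of dimension at most $p$. Then \eqref{ss} is the spectral sequence of this closed filtration:
\[
E_1^{p,q}(A)=H^{p+q}(Y_p,Y_{p-1};A).
\]
These data are semialgebraic. We fix a finite equivariant triangulation of $Y$ for which the $Y_p$ are subcomplexes and invariant simplices are pointwise fixed.

\subsection{Consequences of (a) and (b)}
Put $R^p:=H^p(Y_p^c,Y^c_{p-1})$.

\begin{lemma}\label{basic}
Assume \textup{(a)} and \textup{(b)}.
\begin{enumerate}
\item $H^k(Y^c_p,Y^c_{p-1})=0$ for $k\neq p$, and $\dim R^p=\sum_q\dim E_1^{p,q}(\F_2)$. In particular the complex $R^\bullet$ computes $H^*(X_t(\R))$.
\item $E_1^{p,q}(\Z_{(2)})$ is free, $c$ acts on it by $(-1)^q$, and it vanishes for $q<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Lemma 5.2.1]{AM}, the preimage in $Y$ of a stratum of dimension $p$ is a manifold with a maximal involution, whose fixed locus is a $p$-manifold without cohomology in positive degree. Poincar\'e duality gives (1).

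The Lefschetz formula for the pair $(Y_p,Y_{p-1})$ gives
\[
\dim R^p=\sum_q(-1)^q\operatorname{tr}\big(c\mid E_1^{p,q}(\Q)\big)\leq\sum_q\dim E_1^{p,q}(\Q)\leq\sum_q\dim E_1^{p,q}(\F_2).
\]
By (1) these are equalities, which proves the first two assertions of (2). For a maximal pair, equivariant cohomology surjects onto ordinary cohomology and injects into the equivariant cohomology of the fixed pair \cite[Chapter IV]{Bo}. The latter vanishes in degrees below $p$, which gives the third assertion.
\end{proof}

Let $t_p$ be the number of cyclic summands of even order in the torsion of $\bigoplus_qE_2^{p,q}(\Z)$. Then $t_0=0$, and by universal coefficients
\begin{equation}\label{uct}
v_p=\sum_q\dim E_2^{p,q}(\Q)+t_p+t_{p+1}.
\end{equation}

\section{Proof of Theorem \ref{main}(1) and (2)}\label{proof12}
\subsection{A minimal model}
We use the perturbation lemma in the following form (see \cite{Cr}). Suppose that a differential module $(K,D)$ contracts onto $(E,d)$, with inclusion $i$, projection $\pi$ and homotopy $h$. If $(D+\theta)^2=0$ and $h\theta$ is nilpotent, then $(K,D+\theta)$ contracts onto
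\begin{equation}\label{hpl}
\Big(E,\ d+\sum_{j\geq0}\pi\theta(h\theta)^ji\Big).
\end{equation}
The maps of the new contraction are polynomials in $i,\pi,h,\theta$, so they preserve any filtration preserved by these.

Let $(K,D)$ be the simplicial cochain complex of $Y$ over $\Z_{(2)}$. Give a simplex the filtration degree $p$ if its interior lies in $Y_p\setminus Y_{p-1}$. Then $D=D_0+D_+$, where $D_0$ preserves $p$ and $D_+$ raises it. The cohomology of $D_0$ is $E:=\bigoplus E_1^{p,q}(\Z_{(2)})$. It is free, so $(K,D_0)$ contracts onto $(E,0)$, compatibly with $p$. Perturbing by $D_+$, we obtain a filtered contraction $(i,\pi,h)$ of $(K,D)$ onto $(E,d)$, where
\[
d=d_1+d_2+\cdots,\qquad d_r\text{ of bidegree }(r,1-r).
\]
Thus $V=H(E/2,d_1)$, and $\delta$ is induced by $d_2$. The map $\pi ci$ is a filtered chain map of $(E,d)$. Write
\[
\pi ci=c_0+c_1+\cdots,\qquad c_r\text{ of bidegree }(r,-r).
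\]
By Lemma \ref{basic}, $c_0=(-1)^q$.

\subsection{The commutator identity}
The component of bidegree $(2,-1)$ of $d\,(\pi ci)=(\pi ci)\,d$ reads
\begin{equation}\label{key}
d_1c_1=c_1d_1-2(-1)^qd_2\quad\text{on }E^{p,q}.
\end{equation}
So $c_1$ commutes with $d_1$ modulo $2$, and induces a map $\partial:V^p\to V^{p+1}$.

Let $x\in E^{p,q}$ represent a class of $V$. Then $d_1x=2y$ and $\beta[x]=[y]$. By \eqref{key}, $d_1c_1x=2(c_1y\pm d_2x)$. This says that $\beta\partial[x]=\partial\beta[x]+\delta[x]$.

\subsection{Computation of the real Betti numbers}
On $K/2$ put $\theta:=1+c$, so that $(D+\theta)^2=0$. Restriction to the fixed locus is a filtered map of differential vector spaces
\[
(K/2,D+\theta)\to(C^*(Y^c),D).
\]
On each graded piece it is surjective, and its kernel is a bounded complex of free $\F_2[\Z/2]$-modules. On this kernel $\theta$ is acyclic, hence so is $D+\theta$. The first page of the spectral sequence of $(K/2,D+\theta)$ for the filtration by $p$ is therefore the complex $R^\bullet$.

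The map $h\theta$ lowers the cochain degree, so it is nilpotent. By \eqref{hpl}, $(K/2,D+\theta)$ is filtered homotopy equivalent to $(E/2,d')$, where
\[
d'=d+(c_1+c_2+\cdots)+\sum_{j\geq1}\pi\theta(h\theta)^ji.
\]
The homology of the part of $d'$ preserving $p$ is $R^p$ in column $p$. By Lemma \ref{basic}(1) it has the same dimension as this column, so that part of $d'$ is zero. Hence $R^\bullet\simeq(E/2,d_1')$, where $d'_1$ is the part of $d'$ raising $p$ by one. The $j$-th term of the last sum has total degree $-j$, so
\[
d_1'=d_1+c_1+(\text{terms lowering }q\text{ by at least }2).
\]
Now filter $(E/2,d_1')$ by $q$. The resulting spectral sequence has first page $(V,\partial)$ and converges to $H^*(X_t(\R))$, graded by $p$. Therefore $\partial^2=0$ and
\begin{equation}\label{first}
b_p\leq\dim H^p(V,\partial)=v_p-\rk(\partial|V^{p-1})-\rk(\partial|V^p).
\end{equation}

\subsection{End of the proof of (1)}
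We have
\begin{align*}
\rk(\partial|V^{p-1})&=\rk(\beta\partial|V^{p-1})+\dim(\partial V^{p-1}\cap\ker\beta),\\
\rk(\partial|V^p)&=\rk(\partial\beta|V^{p-1})+\dim V^p/(\ker\partial+\im\beta).
\end{align*}
The two first terms add up to at least $\rk(\delta|V^{p-1})$.

Suppose that $z=\delta x\in V^p$ is killed by $\beta$. Then $\partial\beta x=z+\beta\partial x$ lies in $\partial V^{p-1}\cap\ker\beta$ and is congruent to $z$ modulo $\im\beta$. So this intersection has dimension at least $i_p$.

Next, $\delta$ vanishes on $\ker\partial\cap\ker\beta$, so
\[
\ker\beta\cap(\ker\partial+\im\beta)=(\ker\partial\cap\ker\beta)+\im\beta\subseteq(\ker\delta\cap\ker\beta)+\im\beta.
\]
Hence $\dim V^p/(\ker\partial+\im\beta)\geq k_p$. Together with \eqref{first}, this proves (1).

\subsection{Proof of (2)}
Put $s_p:=\rk(R^p\to R^{p+1})-\rho_1^p$. By Lemma \ref{basic}(1), $b_p=v_p-s_{p-1}-s_p$. Consider the pair $(Y_{l+1},Y_{k-2})$, and put $m:=\sum_{p=k-1}^{l+1}\dim R^p$. Its fixed pair has total Betti number
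\[
m-2\sum_{p=k-1}^l(s_p+\rho_1^p).
\]
A finite filtered complex over a field is a direct sum of one-dimensional complexes and acyclic two-dimensional ones. For $K/2$, exactly $\rho_r^p$ of the latter have their generators in filtration degrees $p$ and $p+r$. So the pair itself has total Betti number
\[
m-2\sum_{r\geq1}\ \sum_{p=k-1}^{l+1-r}\rho_r^p.
\]
The Smith--Thom inequality for pairs gives $\sum_{p=k-1}^ls_p\geq\sum_{r\geq2}\sum_{p=k-1}^{l+1-r}\rho_r^p$, which is (2).\qed

\section{Proof of Theorem \ref{main}(3)}\label{proof3}
In this section cohomology has rational coefficients, and (a) and (b) are assumed.

\subsection{Weights}
The derived direct image of $\Q_Y$ on $X_0(\C)$ is the complex of nearby cycles. On a stratum, its $j$-th cohomology sheaf is a sum of copies of $\Q(-j)$; see \cite[Section 6.3]{AM}. This complex underlies a complex of mixed Hodge modules \cite{Sa}. Hence \eqref{ss} is a spectral sequence of mixed Hodge structures, converging to the limit mixed Hodge structure on $H:=H^*(Y)$.

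\begin{lemma}\label{weights}
$E_1^{p,q}(\Q)$ has only Hodge types $(w,w)$ with $w\geq q$. Under \textup{(c)}, only $w=q$ occurs.
\end{lemma}
\begin{proof}
This group is an iterated extension of subquotients of the $H^i_c(S(\C))(-j)$, where $S$ is a stratum of dimension $p$ and $i+j=p+q$. The trace computation of Lemma \ref{basic}, applied to $S$, shows that conjugation acts on $H_c^i(S(\C))$ by a scalar. It also exchanges the types $(r,s)$ and $(s,r)$, so only types $(w,w)$ occur. The weights of $H^i_c(S(\C))$ are at least $2(i-p)$, with equality under (c) by Poincar\'e duality.
\end{proof}

Consider the two decreasing filtrations
\[
F^p:=\ker\big(H\to H^*(Y_{p-1})\big),\qquad G^p:=\bigoplus_kW_{2(k-p)}H^k.
\]
By the lemma, $H^k(Y_{p-1})$ has weights at least $2(k-p+1)$, so $G^p\subseteq F^p$. Since $H$ has only types $(w,w)$, we have $\dim\Gr^W_{2q}H^{p+q}=h^{p,q}(X_t)$. Thus $\dim\Gr_G^p=h_p$, while $\Gr_F^p=\bigoplus_qE_\infty^{p,q}(\Q)$.

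\subsection{Hard Lefschetz}
Let $L$ be the cup product with the class of a real relatively ample line bundle, and let $N$ be the logarithm of the monodromy. Both preserve $F$ and the parity of the degree, and both anticommute with $c$. Since $c$ acts on $\Gr_F^pH^k$ by $(-1)^{k-p}$, both vanish on $\Gr_F^p$. So $\ell:=L+N$ maps $F^p$ to $F^{p+1}$. It also maps $G^p$ to $G^{p+1}$.

On $\bigoplus\Gr^W_{2q}H^{p+q}$, the commuting operators $L$ and $N$ have bidegrees $(1,1)$ and $(1,-1)$. They satisfy hard Lefschetz for the gradings $p+q-n$ and $p-q$ respectively; see \cite[Chapter 11]{PS}. They are therefore the raising operators of an action of $\mathfrak{sl}_2\times\mathfrak{sl}_2$. Restricting to the diagonal, whose grading is $2p-n$, we see that $\ell:\Gr_G^j\to\Gr_G^{j+1}$ is injective for $2j<n$.

Let $2p\leq n+1$. Then $\ell:H/G^p\to H/G^{p+1}$ is injective, and it sends $F^p/G^p$ into $F^{p+1}/G^{p+1}$. So
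\[
\dim F^p-\dim G^p\leq\dim F^{p+1}-\dim G^{p+1}.
\]
This says that $\dim\Gr^p_F\leq h_p$, and proves (3).\qed

\subsection{Proof of Corollary \ref{cor}}
Let $m$ be the sum of all the $t_j$ and of the ranks of all differentials of the pages $E_r(\Q)$, $r\geq2$. By \eqref{uct}, $\sum_j(v_j-h_j)=2m$ and $v_p\leq\dim\Gr_F^p+m$. So Theorem \ref{main} gives $b_p\leq h_p+m$ for $2p\leq n$. The other degrees follow from $b_p=b_{n-p}$ and $h_p=h_{n-p}$.

Under (c), the rational spectral sequence degenerates at $E_2$ by Lemma \ref{weights}. In general its second differential vanishes, because it commutes with $c=(-1)^q$. If $n\leq3$, the only remaining differential goes from $E_3^{0,q}$ to $E_3^{3,q-2}$, with $n=3$. The source is pure of weight $2q$. The target is a subquotient of $H_c^{q+1}$ of the open strata, so it has weights at most $q+1$. By Lemma \ref{basic} it is zero unless $q\geq2$. Hence this differential vanishes too.\qed

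\section{Two families of threefolds}\label{examples}
\subsection{Simple varieties}
Call a smooth equidimensional real variety \emph{simple} if it satisfies (a), (b) and (c). A real point, $\mathbb A^1$ and $\Gm$ are simple. The complex components of a simple variety are real and simple. By the K\"unneth formula, products of simple varieties are simple, and $U$ is simple if $U\times\Gm$ is.

\begin{lemma}\label{complement}
If $U$ is simple and $D\subset U$ is a closed simple divisor, then $U\setminus D$ is simple.
\end{lemma}
\begin{proof}
The Gysin maps $H^{i-2}(D(\C),\Z)(-1)\to H^i(U(\C),\Z)$ vanish, by weights and torsion freeness. So $U\setminus D$ satisfies (c), and its complex total Betti number is the sum of those of $U$ and $D$. The compactly supported cohomologies of $U(\R)$ and $D(\R)$ are concentrated in degrees $\dim U$ and $\dim U-1$. So that of the complement is concentrated in degree $\dim U$, and the real total Betti numbers add as well.
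\end{proof}

\subsection{The excess}
For a smooth projective real variety $Z$ put
\[
\varepsilon(Z):=\sum_p\big(b_p(Z(\R))-h_p(Z)\big)\lambda^p\in\Z[\lambda].
\]
Each of the two sums extends to a ring homomorphism on the Grothendieck ring of real varieties, sending $\mathbb A^1$ to $\lambda$. The first is the virtual Poincar\'e polynomial \cite{MP}, and the second is a specialisation of the Hodge--Deligne polynomial. So $\varepsilon$ is defined and additive on all real varieties, and $\varepsilon(Z\times\mathbb A^1)=\lambda\varepsilon(Z)$. It vanishes on real points and on maximal smooth projective curves. Put
\[
\psi:=(1-\lambda)^2(1+\lambda)=1-\lambda-\lambda^2+\lambda^3.
\]

\begin{lemma}\label{double}
Let $X'\to Z$ be a double cover of geometrically connected smooth projective real threefolds, branched along a smooth maximal surface $B$. Assume that $Z(\C)$ and $B(\C)$ have no odd cohomology, that $b_1(X'(\C))=0$ and that $b_2(X'(\C))\leq b_2(Z(\C))$. Then $H^*(X'(\C),\Z)$ has no $2$-torsion and
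\[
\varepsilon(X')=\big(b_0(X'(\R))-h_0(X')\big)\,\psi.
\]
\end{lemma}
\begin{proof}
Pullback is injective on rational cohomology. So by universal coefficients $H^2(X'(\C),\Z)$ has rank $b_2(Z(\C))$, and there is no $2$-torsion in degrees $2$ and $3$. By duality there is none at all, and the even cohomology of $X'(\C)$ has dimension $\chi(Z(\C))$. From $\chi(X'(\C))=2\chi(Z(\C))-\chi(B(\C))$ we get
\[
b_*(X'(\C))=\chi(B(\C))=b_*(B(\R)).
\]
The covering involution of $X'(\R)$ has fixed locus $B(\R)$, so $b_*(B(\R))\leq b_*(X'(\R))$. Thus $X'$ is maximal. The polynomial $\varepsilon(X')$ is palindromic and vanishes at $1$, so it is a multiple of $\psi$.
\end{proof}

To check the hypotheses we will use, for a prime $l$, the exact sequence
\begin{equation}\label{sheaf}
0\to\F_l\to\pi_*\F_l\to j_!\mathcal L\to0
\end{equation}
on $Z(\C)$. Here $\pi$ is the cover, $j$ is the inclusion of the complement of $B$, and $\mathcal L$ is a local system of rank one, trivial if $l=2$.

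Torsion freeness of the integral cohomology is a birational invariant of smooth projective complex threefolds. Indeed the torsion in degrees $2$ and $3$ is a birational invariant \cite{ArMu}, and it determines the rest by duality.

\subsection{Toric degenerations}\label{toric}
Let $T$ be a split real torus with cocharacter lattice $\Lambda$. Let $F_1,\dots,F_s$ be Laurent polynomials on $T$ with coefficients of the form $\pm t^\nu$, where $s=\dim T-3$. Assume that the sum $\Pi$ of their Newton polytopes has full dimension. For $\omega\in\Lambda_\R$, give the monomial $t^\nu x^m$ the weight $\nu+\langle m,\omega\rangle$. The initial form of $F_i$ is the sum of its terms of least weight, with $t=1$. Let $U_\omega\subset T$ be the common zero set of the initial forms. We assume that their differentials are independent along $U_\omega$, for all $\omega$.

We use the following form of combinatorial semistable reduction (\cite{KKMS}, \cite[Theorem 2.7]{ALT}). Given finitely many rational hyperplanes in $\Lambda_\R\times\R$, and after replacing $t$ by a power, there is a projective unimodular fan with support $\Lambda_\R\times\R_{\geq0}$ which refines the subdivision by these hyperplanes, and whose primitive ray generators have height $0$ or $1$. We always include the hyperplanes on which two terms of one $F_i$ have equal weight.

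The associated toric variety is projective and strictly semistable over $\mathbb A^1$. The orbits $O_\gamma$ of its special fiber correspond to the \emph{cells} $\gamma$, which are the non-empty slices of the cones at height one. The $F_i$ define a subvariety $X$, and $X_\gamma:=X\cap O_\gamma$ is cut out by their initial forms. So
\[
X_\gamma\times\Gm^{\dim\gamma}\simeq U_\omega\quad\text{for $\omega$ in the relative interior of }\gamma.
\]
Thus $X$ is transversal to all orbits along the special fiber, and hence, by properness, over a Zariski neighbourhood $C$ of $0$. So $X\to C$ is projective and strictly semistable, and the components of the $X_\gamma$ stratify $X_0$.

For small $t>0$, let $\overline X_t$ be the variety defined by the $F_i$ in the toric variety of $\Pi$. The map $X_t\to\overline X_t$ is an isomorphism over the orbits of codimension at most one. Over any orbit $O$, its source is a disjoint union of products of $\overline X_t\cap O$ with split tori. In particular this part of $X_t$ has zero excess if $\overline X_t\cap O$ does.

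\subsection{The first family}
\begin{proposition}\label{famA}
For every $a\geq1$ there is a degeneration of dimension $3$ satisfying \textup{(a)}, \textup{(b)} and \textup{(c)}, such that $H^*(X_t(\C),\Z)$ is torsion free and $\varepsilon(X_t)=m\psi$ with $m\geq a$, for small $t>0$.
\end{proposition}

\subsubsection{The equation}
Cut off the corners $000$ and $111$ from the unit cube, and divide the remaining octahedron into four tetrahedra around the diagonal from $010$ to $101$. This is a regular unimodular triangulation. Extend it by reflections to the box $[0,2a]\times[0,2]^2$. The result is regular: a height function $\nu$ is obtained by adding a large multiple of $|m|^2$ to the periodic extension of one for the cube. Put $s(m)=1$ if $m\equiv000$ or $111$ modulo $2$, and $s(m)=-1$ otherwise. Let
\[
\varphi:=\sum_ms(m)t^{\nu(m)}x^m,\qquad F:=w^2-\varphi\quad\text{on }T=\Gm^4.
\]
The Newton polytope of $F$ is a pyramid, triangulated by coning from the apex. Each initial form consists of the terms of a simplex $\sigma$, so Section \ref{toric} applies. Let $H_\sigma$ be the hypersurface defined by these terms in the torus whose character lattice is the saturation of the edge lattice of $\sigma$. Each $U_\omega$ is the product of some $H_\sigma$ with a split torus.

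\subsubsection{The initial hypersurfaces}
If $\sigma$ is a pyramid of lattice height one over $\sigma'$, then $H_\sigma$ is the complement of $H_{\sigma'}$ in its torus. By Lemma \ref{complement}, it is simple if $H_{\sigma'}$ is. In particular $H_\sigma$ is simple for unimodular $\sigma$.

A $4$-simplex is the cone over a unimodular tetrahedron, and its edge lattice has index $2$. The vertices of the tetrahedron form an affine basis modulo $2$. So exactly one subset of odd cardinality has sum zero modulo $2$. Let $\sigma_0$ be the cone over this subset. The faces containing $\sigma_0$ are iterated pyramids of height one over $\sigma_0$, and the other faces are unimodular.

If the subset is a single vertex, its sign is $+1$, and $H_{\sigma_0}$ consists of two real points. Then $H_\sigma$ is simple for all faces $\sigma$.

Otherwise the subset is a triangle, and we call $\sigma_0$ \emph{special}. The parity $000$ does not occur in this triangle. Neither does $111$, since no two of its neighbours $110$, $101$, $011$ add up to it. So the terms of $F$ in $\sigma_0$ give four characters $\chi_1,\dots,\chi_4$ with coefficient $+1$, whose product is a square. Fix their order, and define coordinates by
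\[
\alpha=\chi_1/\chi_2,\qquad z=\chi_2/\chi_4,\qquad u^2=\chi_1\chi_3/(\chi_2\chi_4).
\]
Then
\[
H_{\sigma_0}=\{z(1+\alpha)+1+u^2/\alpha=0\}\subset\Gm^3.
\]
The part where $\alpha=-1$ is $\{u=\pm1\}\times\Gm$. The rest is isomorphic to $\{\alpha\neq-1,\ \alpha\neq-u^2\}\subset\Gm^2$. Both are simple by Lemma \ref{complement}.

For a $4$-simplex $\sigma\supset\sigma_0$ we have $H_\sigma=\Gm^3\setminus H_{\sigma_0}$. The part where $\alpha=-1$ is $\{u\neq\pm1\}\times\Gm$. The rest is the complement of a simple divisor in $\{\alpha\neq-1\}\subset\Gm^3$. Again both are simple.

\subsubsection{The stratification}
For special $\sigma_0$, let $I(\sigma_0)$ be the set of $\omega$ whose initial form contains the terms of $\sigma_0$. These sets are closed segments or rays. They are pairwise disjoint, since a $4$-simplex has at most one special face. Adding separating hyperplanes to the construction of the fan, we may assume that no cell meets two of them.

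For a $0$-cell $v\in I(\sigma_0)$, let $\Theta_v\subset X_v$ be the surface $\alpha=-1$. It is defined in $O_v$ by $\chi_1+\chi_2$ and by the sum of the remaining terms of the initial form. Let $y$ be the fifth term divided by $\chi_4$, if there is one. Along a cell containing $v$, either one of these two equations has a monomial as initial form, or the initial system is $\alpha=-1$ together with one of
\[
u^2=1+y,\qquad u^2=1,\qquad u^2=y,\qquad y=-1.
\]
These systems have independent differentials and define simple varieties. So in the closure of $O_v$, the closure $\overline\Theta_v$ is transversal to the orbits, and $\overline\Theta_v\cap O_\gamma$ is empty or a simple divisor of $X_\gamma$.

We refine the stratification as follows, and then take components.
\begin{itemize}
\item For each such $v$, split $X_v$ into $\Theta_v$ and its complement.
\item For each $1$-cell $\gamma$ containing such a $v$, split $X_\gamma$ into $\overline\Theta_v\cap O_\gamma$ and its complement.
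\item For each $2$-cell $\gamma$, split off from the curve $X_\gamma$ the finitely many points lying on some $\overline\Theta_v$. These points are real.
\end{itemize}
Consider the second step. If $\gamma\subset I(\sigma_0)$, then $X_\gamma=H_{\sigma_0}$ and the divisor is $\{\alpha=-1\}$, whichever end $v$ is used. If not, then $v$ is unique, $X_\gamma$ is simple, and Lemma \ref{complement} applies. So all the new strata are simple. By the transversality of the $\overline\Theta_v$, the closure of each stratum is a union of strata. Thus we have a degeneration satisfying (a), (b) and (c).

\subsubsection{The general fiber}
The variety $X':=\overline X_t$ is the double cover of $Z=(\PP^1)^3$ branched along the smooth surface $B=\{\varphi=0\}$ of degree $(2a,2,2)$. It has no non-zero holomorphic forms of positive degree, so $h_0(X')=1$. Since $Z\setminus B$ is affine, $H^i(Z(\C),j_!\mathcal L)=0$ for $i\leq2$. By \eqref{sheaf}, $X'(\C)$ and $Z(\C)$ have the same cohomology modulo every prime in degrees at most $2$. Hence $X'$ has torsion free cohomology, and so has $X_t$.

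The surface $B$ is simply connected, with $K_B^2=0$ and $\chi(\mathcal O_B)=2a$. So its total Betti number is $24a$ and its signature is $-16a$. Its real locus is given by Viro's theorem \cite{Vi}. For a unimodular triangulation the real Euler characteristic equals the signature \cite{Be}, so $\chi(B(\R))=-16a$.

Consider the interior lattice points $(i,1,1)$, with $1\leq i\leq2a-1$. For odd $i$, this point has sign $+$ and all its neighbours have sign $-$. It gives a sphere in $B(\R)$ bounding a ball on which $\varphi>0$. For even $i$, the neighbours have parities $111$, $110$, $101$, $010$ and $001$. In the orthant $x_1>0$, $x_2,x_3<0$, the signs are $s(m)(-1)^{m_2+m_3}$. There the point has sign $-$ and all its neighbours have sign $+$, which gives another sphere.

Since $\chi(B(\R))<0$, there is at least one more component. Thus
\[
b_*(B(\R))=4b_0(B(\R))-\chi(B(\R))\geq24a,
\]
and $B$ is maximal. The $a$ positive balls give $a$ components of $X'(\R)$, and the remaining components of $B(\R)$ lie in at least one other. By Lemma \ref{double}, $\varepsilon(X')=m\psi$ with $m\geq a$.

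It remains to see that $X'\cap O$ has zero excess for every orbit $O$ of codimension at least two. On an edge of the box all roots of $\varphi$ are real, and at a corner its sign is $+$. So the intersections of dimension zero consist of real points, and the curves $w^2=\varphi$ over the edges are maximal curves with real points removed. On a facet of the box, the sign is $+$ exactly at the even points. This is the Harnack distribution: each interior point has sign opposite to all its neighbours in some quadrant. So the curves $w=\varphi=0$ over the facets are also maximal curves with real points removed. Hence $\varepsilon(X_t)=\varepsilon(X')$, and Proposition \ref{famA} is proved.\qed

\subsection{The second family}\label{second}
\begin{proposition}\label{famB}
For every $g\geq1$ there is a degeneration of dimension $3$ satisfying \textup{(a)}, \textup{(b)} and \textup{(c)}, such that $H^*(X_t(\C),\Z)$ is torsion free, $h_0=1+g^3$ and $\varepsilon(X_t)=-g^3\psi$, for small $t>0$.
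\end{proposition}

\subsubsection{The equations and the strata}
Let $T$ be the torus with coordinates $x_i,y_i$ $(1\leq i\leq3)$ and $w$, subject to $w^2=y_1y_2y_3$. Put
\[
\varphi(x):=\sum_{j=1}^{2g+1}(-1)^jt^{j^2}x^j,\qquad F_i:=y_i-\varphi(x_i).
\]
An initial form of $F_i$ involves at most $y_i$ and two consecutive powers of $x_i$. Let $x_i^{2l}$ be the even one. Replace $y_i$ by $y_i/x_i^{2l}$, $w$ by $w/x_i^l$, and $x_i$ by $x_i^{\pm1}$. The initial form then becomes a partial sum of $y_i-1+x_i$. So Section \ref{toric} applies, and each non-empty $U_\omega$ is isomorphic to $\Gm^{|I|}\times W(I,J)$, where
\[
W(I,J):=\{w^2=y_1y_2y_3\neq0,\quad y_i=1\ (i\in I),\quad y_j\neq1\ (j\in J)\}.
\]
Here $I$ is the set of indices with initial form $y_i-1$, and $J$ is the set of those with three terms.

The variety $W(I,\emptyset)$ is a split torus if $|I|<3$, and two real points if $|I|=3$. For $j\notin I\cup J$, the variety $W(I,J\cup\{j\})$ is the complement of the divisor $W(I\cup\{j\},J)$ in $W(I,J)$. By Lemma \ref{complement} all these varieties are simple. We take for $\mathfrak Z$ the components of the $X_\gamma$.

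\subsubsection{A model of the general fiber}
The fiber $X_t$ compactifies
\[
U:=\{w^2=\varphi(x_1)\varphi(x_2)\varphi(x_3)\neq0\}.
\]
The function $\varphi$ has odd order at $k:=2g+2$ points $z_1,\dots,z_k$ of $\PP^1$. They are all real, and include $0$ and $\infty$. Let $Z_1$ be the blow-up of $\PP^1\times\PP^1$ at the $k^2$ points $(z_i,z_j)$. Let $G_1,\dots,G_{2k}$ be the strict transforms of the rulings through these points; they are disjoint. Let $Z$ be the blow-up of $Z_1\times\PP^1$ along the curves $G_j\times\{z_m\}$, with exceptional divisors $E_{jm}$.

Then $U$ extends to a smooth double cover $X'\to Z$. Its branch locus $B$ is the disjoint union of the strict transforms of the $G_j\times\PP^1$ and of the $Z_1\times\{z_m\}$. These $3k$ surfaces are maximal and have connected real loci.

The complement $X'\setminus U$ is the disjoint union of $B$ and of $\Gm$-bundles over lines with finitely many real points removed. So it has zero excess. In the initial system of a non-open orbit of the toric variety of $\Pi$, some equation is replaced by $\varphi(x_i)=0$, or by $y_i=\mathrm{const}\cdot x_i^j$ with $j$ odd. Then $w^2=y_1y_2y_3$ can be solved by a monomial substitution. The resulting variety is a product of split tori, finite sets of real points and copies of $\{\varphi\neq0\}$. So $X_t\setminus U$ has zero excess too, and $\varepsilon(X_t)=\varepsilon(X')$.

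\subsubsection{Cohomology of the model}
Let $\mathcal C$ be the smooth projective curve $w^2=\varphi(x)$, of genus $g$. Then $X'$ is birational to the quotient of $\mathcal C^3$ by the group of even sign changes, of order $4$. Counting invariant forms gives $h_0(X')=1+g^3$. Resolve the map $\mathcal C^3\dashrightarrow X'$ by blowing up points and smooth curves. The resulting variety has torsion free cohomology and maps to $X'$ with degree $4$, so $X'$ has no odd torsion.

We now use \eqref{sheaf} with $l=2$, and omit complex points from the notation. Any two components of $B$ coming from different factors of $(\PP^1)^3$ are joined by a real exceptional line, which meets each of them once and meets no other component. So the only possible relation modulo $2$ among the classes of the components is their total sum. By duality $\dim H^5(Z,B)\leq1$. In the exact sequence
\[
0\to H^5(X')\to H^5(Z,B)\to H^6(Z)\to H^6(X')
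\]
the last map is zero. Hence $H^5(X')=0$, and so $H^1(X')=0$. This gives the exact sequence
\[
0\to H^1(Z,B)\to H^2(Z)\to H^2(X')\to H^2(Z,B),
\]
where $\dim H^1(Z,B)=3k-1$ and $H^2(Z,B)=\ker(H^2(Z)\to H^2(B))$.

Write an element of this kernel as $\xi+\eta+\sum\mu_{jm}E_{jm}$, with $\xi\in H^2(Z_1)$ and $\eta\in H^2(\PP^1)$. Restriction to $B$ gives $\xi=\sum_j\mu_{jm}G_j$ for every $m$, and $\deg\eta=\sum_m\mu_{jm}$ for every $j$. So the element is determined by the matrix $(\mu_{jm})$. The only relation among the $G_j$ modulo $2$ is their total sum. Hence any two columns of the matrix differ by a multiple of $(1,\dots,1)$, and the kernel has dimension at most $2k+(k-1)$. Therefore $b_2(X')\leq b_2(Z)$.

Finally $X'(\R)$ is connected. A component missing $B(\R)$ would have open and closed image in the connected space $Z(\R)$, which is impossible. The preimage of each exceptional line considered above is a real conic, whose real locus joins the two corresponding components of $B(\R)$. Lemma \ref{double} now gives $\varepsilon(X')=-g^3\psi$, and Proposition \ref{famB} is proved.\qed

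\begin{remark}
For $g=1$, the variety $X'$ is the Borcea--Voisin Calabi--Yau threefold with $h^{1,1}=51$ and $h^{1,2}=3$. We find $b_1(X'(\R))=55>54=h_1(X')$.
\end{remark}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}
We keep the degeneration of Section \ref{second}. The main step is the following lemma.

\subsection{The outer columns}
\begin{lemma}\label{outer}
Each of $V^0$ and $V^3$ has dimension at most $1+g^3$, and is concentrated in the rows $q=0$ and $q=3$.
\end{lemma}

Let $\widehat Y\to Y$ be the space defined like $Y$, but with the logarithmic structure of the whole toric boundary of $X$. Over $X_\gamma$ it is a principal bundle under $\Lambda_\gamma\otimes S^1$, where $\Lambda_\gamma\subset\Lambda$ is the lattice of vectors tangent to $\gamma$. For a stratum $S$, let $\widehat S\subset\widehat Y$ be the preimage of its closure. There are three cases that we need.
\begin{itemize}
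\item For a point $P$, the space $\widehat P$ is a $3$-torus.
\item For a curve $S$, the space $\widehat S$ is the product of a $2$-torus and a compact connected surface with at least two boundary circles. Its boundary components are the $\widehat P$, for $P\in\overline S\setminus S$.
\item For a threefold $S$, the space $\widehat S$ is a manifold with corners, with interior $S(\C)$.
\end{itemize}
Let $Q_*$ be the quotient of $\bigoplus_PH_*(\widehat P)$ by the following subspaces:
\begin{enumerate}
\item[(R1)] the kernel of $\bigoplus_{P\in\overline S}H_*(\widehat P)\to H_*(\widehat S)$, for every curve stratum $S$;
\item[(R2)] $H_{>0}(\widehat P)$, whenever the cell of $P$ has only one vertex.
\end{enumerate}
We will bound $Q_*$, and then map it onto the dual of $V^0$ and onto $V^3$.

\subsubsection{The size of $Q_*$}
By (R1) and the K\"unneth formula, a class on one boundary torus of $\widehat S$ is equivalent to a sum of classes on the others. A class coming from the $2$-torus factor can be moved to any one of the others.

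The tropical curve $\Gamma$ of $y=\varphi(x)$ is a trivalent tree. Call an edge \emph{even} if its initial form is $y-x^j$ with $j$ even, and \emph{odd} otherwise. There are $g$ even edges. They are all bounded, and each vertex lies on exactly one. The cells with $X_\gamma\neq\emptyset$ subdivide $\Gamma^3$. Call a product of three edges a \emph{box}, and call it \emph{even} if all three edges are even. A $3$-cell carries two point strata if its box is even, and one otherwise. Inside a box the curve strata are copies of $\Gm$. So (R1) reduces the groups $H_*(\widehat P)$ of an even box to two, and those of any other box to one.

Take a box $\mathsf e_1\times\mathsf e_2\times\mathsf e_3$ with, say, $\mathsf e_1$ odd, and choose a root of $\Gamma$. If $\mathsf e_2$ is bounded, apply (R1) on the wall at its end farther from the root. This expresses the classes of our box through boxes whose second edge is farther from the root. So we may assume that $\mathsf e_2$ is unbounded, and likewise $\mathsf e_3$. Now $\mathsf e_2$ is odd, so we may make $\mathsf e_1$ unbounded too. A product of three rays contains a $3$-cell with only one vertex. By (R2), all classes of positive degree on non-even boxes vanish in $Q_*$.

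In an even box, the three primitive edge directions form a basis of $\Lambda_\gamma$. So $H_1(\widehat P)$ and $H_2(\widehat P)$ are generated by subtori parallel to walls. A curve stratum in a wall is $\{w\neq0,\pm1\}$. Its four punctures are the two points of the even box and two points of non-even boxes. So the classes of degrees $1$ and $2$ can be moved to a non-even box, where they vanish. The four fundamental classes have sum zero, so the even box contributes at most one generator in degree $3$. All classes of degree $0$ given by a point are equivalent. We conclude that
\begin{equation}\label{Q}
\dim Q_0\leq1,\qquad Q_1=Q_2=0,\qquad\dim Q_3\leq g^3.
\end{equation}

\subsubsection{The column $V^0$}
The dual of $E_2^{0,q}(\F_2)$ is the image of $H_q(Y_0)\to H_q(Y_1)$. The fiber of $Y$ over $P$ is the quotient of $\widehat P$ by a subtorus, so the $H_q(\widehat P)$ generate this image. The relations (R1) hold there, because $\widehat S$ maps to $Y_1$. The relations (R2) hold, because for such $P$ the fiber of $Y$ is a point. So $Q_q$ maps onto the dual of $E_2^{0,q}(\F_2)$.

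\subsubsection{The column $V^3$}
The group $E_2^{3,3-j}(\F_2)$ is the image of $H^{6-j}(Y,Y_2)\to H^{6-j}(Y,Y_1)$. By duality in the closed $6$-manifold $Y$, this is the image of
\begin{equation}\label{top}
H_j(Y\setminus Y_2)\to H_j(Y\setminus Y_1).
\end{equation}
Polar coordinates identify a neighbourhood of $\widehat P$ in $\widehat Y$ with
\[
\widehat P\times\{r\in[0,1)^4:r_0r_1r_2r_3=0\}.
\]
The part lying over strata of dimension at least two is the one where at most two of the $r_i$ vanish. This is a connected set of values of $r$. Pushing $\widehat P$ into it therefore gives a well defined map $H_*(\widehat P)\to H_*(Y\setminus Y_1)$, which factors through \eqref{top}.

The relations (R1) hold for these maps: choose a threefold stratum $S'$ with $S\subset\overline{S'}$, and push all of $\widehat S$ into the interior of $\widehat{S'}$. In the situation of (R2), the space $Y\setminus Y_1$ is locally $\C^3$ minus the coordinate axes, and $\widehat P$ is pushed to a standard torus. Each coordinate subtorus of positive dimension bounds, by filling in one circle. So $Q_j$ maps to the image of \eqref{top}.

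For surjectivity we must show that the tori $\widehat P$ generate the homology of each $X_v=\Gm^{|I|}\times W(I,J)$, where $v$ is a $0$-cell. For $J'\subseteq J$ let $\Omega_{J'}\subset W(I,J)(\C)$ be defined by
\[
|y_j-1|<\tfrac12\quad(j\in J'),\qquad|y_j|<\tfrac12\quad(j\in J\setminus J').
\]
The homology of $W(I,J)(\C)$ is generated by that of the $\Omega_{J'}$. This follows by induction on $|J|$ from the Gysin sequence
\[
H_{*-1}(W(I\cup\{j\},J))\to H_*(W(I,J\cup\{j\}))\to H_*(W(I,J)).
\]
Indeed, tubes over cycles in $\Omega_{J'}$ lie in $\Omega_{J'\cup\{j\}}$. A cycle in $\Omega_{J'}\subset W(I,J)(\C)$ can be moved into $|y_j|<\frac12$ by rescaling $y_j$ and $w$.

Each $J'$ determines a box containing $v$, by letting $y_j$ tend to $1$ or to $0$. Let $\gamma$ be a $3$-cell of this box with vertex $v$. Each component of $(\C^*)^{|I|}\times\Omega_{J'}$ is a finite cover of a product of three punctured discs or planes. So it is aspherical, and its fundamental group injects into $\Lambda_\gamma\subset\pi_1(T(\C))$. It contains a push-off of a torus $\widehat P$ with $P\in X_\gamma$, whose fundamental group is $\Lambda_\gamma$. This inclusion is thus a homotopy equivalence.

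So $Q_j$ maps onto $E_2^{3,3-j}(\F_2)$. With \eqref{Q}, this proves Lemma \ref{outer}.\qed

\subsection{End of the proof}
We have $h_0=h_3=1+g^3$. Since (c) holds, \eqref{uct} reads $v_p=h_p+t_p+t_{p+1}$. So Lemma \ref{outer} gives $v_0=v_3=1+g^3$ and $t_1=t_3=0$. Hence $\beta$ vanishes on $V^0$ and on $V^2$, and the definition of $e_p$ gives
\[
e_0=\rho_2^0,\qquad e_1\geq\rho_2^0,\qquad e_2\geq\rho_2^1,\qquad e_3=\rho_2^1.
\]
The third differential goes from $E_3^{0,q}$ to $E_3^{3,q-2}$, so it vanishes by Lemma \ref{outer}. The fiber $X_t$ is maximal, because it has no torsion and $\psi(1)=0$. Therefore
\[
\sum_p(v_p-e_p)\leq\sum_pv_p-2\rho_2^0-2\rho_2^1=b_*(X_t(\C))=\sum_pb_p.
\]
By Theorem \ref{main}(1), $b_p=v_p-e_p$ for all $p$. As $b_0=b_3=1$, we get $e_0=e_3=g^3$, and then $e_p\geq g^3$ for $0\leq p\leq3$.

For $n>3$ take the product with $\PP^{n-3}$, stratified by affine spaces. The new $(V,\beta,\delta)$ is the direct sum of copies of the old one, shifted by $0,1,\dots,n-3$ in the degree $p$. The cohomology of the real fiber changes in the same way. This proves Theorem \ref{sharp}.\qed

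\section{Proof of Theorem \ref{class}}\label{proofclass}
\subsection{The positive cases}
By Lemma \ref{basic} and \eqref{uct},
\[
\sum_p(-1)^pb_p=\sum_p(-1)^pv_p=\sum_p(-1)^ph_p.
\]
Since the fiber has no torsion, the Smith--Thom inequality gives $\sum b_p\leq\sum h_p$. Hence
\[
\sum_{p\text{ even}}b_p\leq\sum_{p\text{ even}}h_p\quad\text{and}\quad\sum_{p\text{ odd}}b_p\leq\sum_{p\text{ odd}}h_p.
\]
In the cases listed in (1), the only degrees with the parity of $p$ are $p$ and possibly $n-p$. So (1) follows from $b_p=b_{n-p}$ and $h_p=h_{n-p}$.

\subsection{The remaining cases}
Let $n\geq3$, and let $M$ be a product of projective spaces of total dimension $n-3$, stratified by affine spaces. Multiply the degenerations of Propositions \ref{famA} and \ref{famB} by $M$. The products satisfy (a), (b) and (c), and their fibers over small $t>0$ are maximal with torsion free cohomology. Their excess is $m\psi P_M$, where $P_M$ is the Poincar\'e polynomial of $M(\R)$. The integer $m$ is arbitrarily large and positive for the first family, and equals $-g^3$ for the second. So it suffices to find $M$ such that the coefficient of $\lambda^p$ in $\psi P_M$ is non-zero.

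For $M=(\PP^1)^{n-3}$ we have $\psi P_M=(1-\lambda)^2(1+\lambda)^{n-2}$, and the coefficient is
\[
\kappa(n,p)=\binom np\frac{(n-2p)^2-n}{n(n-1)}.
\]
Suppose that it vanishes, so that $(n-2p)^2=n$. If $n=4$ then $p$ is odd, which is excluded. Otherwise $n\geq9$ and $0<p<n$. Take $M=\PP^2\times(\PP^1)^{n-5}$. Since $1+\lambda+\lambda^2=(1+\lambda)^2-\lambda$, the coefficient is now
\[
\kappa(n,p)-\kappa(n-2,p-1)=-\binom{n-2}{p-1}\frac{2}{(n-2)(n-3)}\neq0.
\]
This proves Theorem \ref{class}.\qed

\end{document}
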